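\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}

\title{The odd higher class groups of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract:} Let $G$ be a finite group. The higher class group $Cl_{2n-1}(\Z G)$ consists of the elements of $K_{2n-1}(\Z G)$ that vanish rationally and at every prime. We prove that it is zero for all large $n$. We also prove that it is non-zero if $G$ maps onto $(C_p)^k$, with $p$ odd and $n\leq (k-2)(p-1)$. For $G=(C_p)^k$ and $n$ prime to $p$ we determine its structure, extending the formula of Alperin, Dennis, Oliver and Stein for $SK_1$.

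\textbf{Keywords:} Higher class group, integral group ring, genetic basis, topological cyclic homology.

\textbf{MSC2020:} 19D50, 19B28, 19D55, 20C05.
\end{quote}

\section*{Introduction}

For a finite abelian group $G$, the torsion of the Whitehead group is $SK_1(\Z G)=Cl_1(\Z G)$, and Bass asked whether it is always zero \cite{Ba}. Non-zero examples appeared in \cite{ADS}, elementary abelian groups were treated in \cite{ADOS}, and the general theory of $Cl_1$ can be found in Oliver's book \cite{Ol}.

The definition of $Cl_1$ makes sense in every degree. The resulting higher class groups were studied in odd degree by Kolster and Laubenbacher \cite{KL} (see also \cite{GK} and Chapter 7 of \cite{Ku}). They restricted the primes that can divide the order of $Cl_{2n-1}(\Z G)$, obtained further restrictions for symmetric and dihedral groups, and related the abelian case to homogeneous functions. This leaves open the higher form of Bass's question: \emph{when is $Cl_{2n-1}(\Z G)$ zero?} To our knowledge, no non-zero example was known for $n\geq2$, nor any vanishing theorem valid for all finite groups. The difficulty is that the defining relations come from $K_{2n}(\Z_pG)$. For $n=1$ they are computed with symbols, but for $n\geq 2$ no comparable generators are available.

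Our starting point is the method used by Bouc and Romero \cite{BR} for $Cl_1$ of $p$-groups. They write this group as a quotient of a product of cyclic groups indexed by a genetic basis, and deflate to the Frattini quotient. There, building on \cite{ADOS}, they identify the relations with the homogeneous polynomials of degree $p$, which are spanned by the products $x^{p-1}y$. We carry out the same steps in degree $2n-1$. The relations become the products $x^{p-1}y_1\cdots y_n$, and the main point is to show that there are no others.

For an odd prime $p$, let $M(k,n)$ be the number of $k$-tuples $(a_1,\dots,a_k)$ of integers between $0$ and $p-1$ whose sum is congruent to $n$ modulo $p-1$ and greater than $n+p-1$.

\begin{thmA}
Let $p$ be an odd prime, and let $k$ and $n$ be positive integers.
\begin{enumerate}
\item If a finite group $G$ maps onto $(C_p)^k$, then $Cl_{2n-1}(\Z G)$ maps onto $(C_p)^{M(k,n)}$. In particular $Cl_{2n-1}(\Z G)\neq0$ if $n\leq(k-2)(p-1)$.
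\item If $G=(C_p)^k$ and $p\nmid n$, then $Cl_{2n-1}(\Z G)\cong(C_p)^{M(k,n)}$. This group is zero if and only if $n>(k-2)(p-1)$.
\end{enumerate}
\end{thmA}

So non-zero class groups occur in every odd degree. For a fixed group, however, they occur in only finitely many odd degrees.

\begin{thmB}
Let $G$ be any finite group. Then $Cl_{2n-1}(\Z G)=0$ for all sufficiently large $n$. In other words, for these $n$ the map
\[K_{2n-1}(\Z G)\longrightarrow K_{2n-1}(\Q G)\times\prod_pK_{2n-1}(\Z_pG)\]
is injective.
\end{thmB}

Theorem B is similar in spirit to the even vanishing theorem of Antieau, Krause and Nikolaus for $K_*(\Z/p^r)$ \cite{AKN}, but the proof is different. We do not make the bound on $n$ explicit. Nor do we determine the exact structure of the group in Theorem A.2 when $p$ divides $n$.

In Section 1 we collect the results we use on orders, on $p$-adic algebras and on genetic bases. In Section 2 we present $Cl_{2n-1}(\Z G)$ as a cokernel and show that deflation is surjective. Section 3 deals first with elementary abelian groups, which gives Theorem A, and then with arbitrary groups in large degree, which gives Theorem B.

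\section{Preliminaries}

Throughout, $n\geq1$ and $p$ is a prime. We write $K(R)$ for the $K$-theory spectrum of a ring $R$, and $K_i(R;\Z_p)$ for the homotopy groups of its $p$-completion. Topological cyclic homology $TC$ is always $p$-completed. The smash product is denoted by $\otimes$, the cofibre of $p$ on a spectrum $Z$ by $Z/p$, and $K(1)$-localization at $p$ by $L$.

\subsection*{About higher class groups}

\begin{dfn}
Let $\Lambda$ be an order in a semisimple $\Q$-algebra, and set $\Lambda_p=\Z_p\otimes\Lambda$. For $i\geq1$, the group $Cl_i(\Lambda)$ is the kernel of
\[K_i(\Lambda)\to K_i(\Q\otimes\Lambda)\times\prod_pK_i(\Lambda_p).\]
\end{dfn}

\begin{thm}\label{orders}
Let $\M$ be a maximal order containing $\Lambda$, and let $\Pi$ be a finite set of primes such that $\Lambda_\ell=\M_\ell$ for $\ell\notin\Pi$.
\begin{enumerate}
\item The group $Cl_{2n-1}(\Lambda)$ is finite, and $Cl_{2n-1}(\M)=0$.
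\item There is a natural exact sequence, in which the sums run over $\ell\in\Pi$:
\begin{multline*}
K_{2n}(\M)\oplus\bigoplus K_{2n}(\Lambda_\ell)\to\bigoplus K_{2n}(\M_\ell)\\
\xrightarrow{\ \partial\ }K_{2n-1}(\Lambda)\to K_{2n-1}(\M)\oplus\bigoplus K_{2n-1}(\Lambda_\ell).
\end{multline*}
\item The group $K_{2n}(\M_\ell)$ is $p$-divisible for $\ell\neq p$.
\end{enumerate}
\end{thm}

Assertion 1 is due to Kuku and Keating (\cite{Ku}, \cite{Ke}). Assertion 2 follows by comparing the arithmetic squares of $\Lambda$ and $\M$. Assertion 3 follows from the rigidity theorem of \cite{SY}. See also \cite{KL}.

\subsection*{About the $K$-theory of $p$-adic algebras}

\begin{thm}\label{local}
Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OO$ and absolute Galois group $G_F$.
\begin{enumerate}
\item The maps $K(F)\leftarrow K(\OO)\to TC(\OO)$ become equivalences after applying $L$. The maps $K_i(\OO;\Z_p)\to K_i(F;\Z_p)\to\pi_iLK(F)$ are bijective for $i\geq2$.
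\item The \'etale descent spectral sequence and local duality give isomorphisms
\[K_{2n}(F;\Z_p)\cong H^2\big(F,\Z_p(n+1)\big)\cong\Z_p(n)_{G_F}.\]
\item If $B$ is a finite-dimensional semisimple $\Q_p$-algebra, then $K_i(B;\Z_p)\to\pi_iLK(B)$ is bijective for all large $i$.
\item If a finite $p$-group $P$ acts on a $\Q$-algebra $B$, then the assembly map induces an equivalence $L\big(K(B)_{hP}\big)\simeq LK(B\rtimes P)$.
\end{enumerate}
\end{thm}

For Assertions 1 and 2 see \cite{HM}, \cite{Th} and Chapter VI of \cite{We}. Assertion 3 is the Lichtenbaum--Quillen theorem for smooth varieties \cite{RO}, since the $K$-theory of a simple algebra is a summand of that of its Severi--Brauer variety \cite{Qu}. Assertion 4 is the height one case of the descent theorem for $p$-groups of Clausen, Mathew, Naumann and Noel \cite{CMNN}.

\begin{nota}
For a finite group $G$ we set $\Gamma_n(G)=K_{2n}(\Q_pG;\Z_p)$. We denote by $\R_n(G)$ the image of $K_{2n}(\Z_pG)$ in $\Gamma_n(G)$.
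\end{nota}

\begin{lem}\label{exponent}
\begin{enumerate}
\item There is a constant $c_G$ such that the exponent of $\Gamma_n(G)$ is at most $c_G\,n$ for all $n$.
\item For large $r$ we have $K_{2n}(\Q_pG)/p^r\cong\Gamma_n(G)$.
\item The image in $\Gamma_n(G)$ of a torsion element of $K_{2n}(\Z_pG;\Z_p)$ lies in $\R_n(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a finite extension of $\Q_p$ which splits $\Q_pG$. By the transfer and Theorem \ref{local}.2, the group $\Gamma_n(G)$ is killed by $[F:\Q_p]\cdot|\Z_p(n)_{G_F}|$. Some element of $G_F$ acts on $\Z_p(1)$ by a scalar $\kappa\neq1$ in $1+p^2\Z_p$, and $\kappa^n-1$ has the same valuation as $(\kappa-1)n$. This gives Assertion 1.

The group $\Gamma_n(G)$ is an extension of the torsion-free group $\mathrm{Hom}(\Z/p^\infty,K_{2n-1}(\Q_pG))$ by $\mathrm{Ext}(\Z/p^\infty,K_{2n}(\Q_pG))$. The former is zero by Assertion 1. The latter has the same reduction modulo $p^r$ as $K_{2n}(\Q_pG)$, and Assertion 2 follows.

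Finally, an element killed by $p^r$ is the Bockstein of a class with coefficients in $\Z/p^r$. Completion does not change homotopy with these coefficients, so the element comes from $K_{2n}(\Z_pG)$.
\end{proof}

\subsection*{About genetic bases and homogeneous functions}

Let $p$ be odd and let $P$ be a finite $p$-group. A genetic basis of $P$ is a set $\mathcal S$ of subgroups which indexes the simple components of $\Q P$ (see \cite{Bo}, or Section 1 of \cite{BR}). For $S\in\mathcal S$ the group $N_P(S)/S$ is cyclic, and the corresponding component is a matrix algebra over $\Q(\zeta_S)$, where $\zeta_S$ is a root of unity of order $|N_P(S)/S|$. If $P$ is elementary abelian, then $\mathcal S$ consists of $P$ and its subgroups of index $p$.

\begin{nota}\label{functions}
Let $p$ be odd, let $\zeta$ be a generator of the group $\mu_p$ of $p$-th roots of unity, and let $V=(C_p)^k$. Set $\widehat V=\mathrm{Hom}(V,\mu_p)$. An element $g\in V$ defines a linear form $x_g:\widehat V\to\F_p$ by $\chi(g)=\zeta^{x_g(\chi)}$. A basis of $V$ gives coordinates $x_1,\dots,x_k$ on $\widehat V$.

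The monomials $x_1^{a_1}\cdots x_k^{a_k}$ with $0\leq a_i\leq p-1$ are called \emph{reduced}. They form a basis of the space of functions $\widehat V\to\F_p$, and the \emph{degree} of a function is computed in this basis. A function has degree less than $d$ if and only if all its $d$-fold differences vanish.

We denote by $H_n$ the space of functions $f$ such that $f(\chi^a)=a^nf(\chi)$ for all $a\in\F_p^\times$. The reduced monomials of degree congruent to $n$ modulo $p-1$ form a basis of $H_n$. If $H_n^{\leq d}$ denotes the subspace of functions of degree at most $d$, then
\[\dim H_n/H_n^{\leq n+p-1}=M(k,n).\]
\end{nota}

The next lemma is the polarization argument of Section 3 of \cite{BR}.

\begin{lem}\label{polar}
The functions $x_h^{p-1}x_{g_1}\cdots x_{g_n}$, for $h,g_1,\dots,g_n\in V$, span a space which contains every non-constant reduced monomial in $H_n^{\leq n+p-1}$.
\end{lem}

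\begin{proof}
For linear forms $y_1,\dots,y_{p-1}$ we have
\[(p-1)!\,y_1\cdots y_{p-1}=\sum_{I\subseteq\{1,\dots,p-1\}}(-1)^{p-1-|I|}\Big(\sum_{i\in I}y_i\Big)^{p-1}.\]
So the span contains all homogeneous polynomials of degree $n+p-1$. A monomial divisible by $x_i$ is unchanged, as a function, by multiplication by $x_i^{p-1}$. This accounts for the monomials of smaller degree.
\end{proof}

\section{$Cl_{2n-1}$ of finite group algebras}

The reduction to a $p$-adic cokernel goes back to Oliver for $n=1$, and to Kolster and Laubenbacher in general. We include a proof of the form we need, in which the generators are indexed by a genetic basis as in Section 2 of \cite{BR}.

\begin{thm}\label{presentation}
Let $G$ be a finite group.
\begin{enumerate}
\item The $p$-part of $Cl_{2n-1}(\Z G)$ is a quotient of $\Gamma_n(G)/\R_n(G)$. It is zero if $p\nmid|G|$.
\item If $p$ is odd and $G$ is a $p$-group with genetic basis $\mathcal S$, then
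\[Cl_{2n-1}(\Z G)\cong\Gamma_n(G)/\R_n(G),\qquad\Gamma_n(G)\cong\prod_{S\in\mathcal S}\Z_p(n)_{G_{\Q_p(\zeta_S)}}.\]
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{orders} to $\Lambda=\Z G$, with $\Pi$ the set of primes dividing $|G|$. Since $Cl_{2n-1}(\M)=0$, the kernel of the last map in the exact sequence is $Cl_{2n-1}(\Z G)$. So this finite group is the cokernel of the first map, and its $p$-part is the cokernel modulo $p^r$, for large $r$.

By Theorem \ref{orders}.3, only the term $\ell=p$ contributes. The positive $K$-groups of a finite field of characteristic $p$ have order prime to $p$. So the localization sequence and Lemma \ref{exponent}.2 give $K_{2n}(\M_p)/p^r\cong\Gamma_n(G)$. Hence for $p\in\Pi$, the $p$-part of $Cl_{2n-1}(\Z G)$ is the quotient of $\Gamma_n(G)$ by the sum of $\R_n(G)$ and the image of $K_{2n}(\M)$. This proves Assertion 1.

In the situation of Assertion 2, the formula for $\Gamma_n(G)$ follows from Theorem \ref{local}.2. It remains to see that the image of $K_{2n}(\M)$ is zero. The order $\M$ is Morita equivalent to $\prod_S\Z[\zeta_S]$. By naturality of the descent spectral sequence, the component at $S$ factors through the first of the maps
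\[H^2\big(\Z[\zeta_S,1/p],\Z_p(n+1)\big)\to H^2\big(\Q_p(\zeta_S),\Z_p(n+1)\big)\to\Z_p(n)_{G_{\Q(\zeta_S)}}.\]
There is only one prime above $p$, and $p$ is odd, so the composite is zero by Poitou--Tate duality. The second map is bijective, because $p$ is totally ramified in $\Q(\mu_{p^\infty})$. So the first map is zero.
\end{proof}

\begin{prop}\label{deflation}
For a normal subgroup $N$ of a finite group $G$, the deflation map $Cl_{2n-1}(\Z G)\to Cl_{2n-1}\big(\Z(G/N)\big)$ induced by the projection is surjective.
\end{prop}

\begin{proof}
The algebra $\Q(G/N)$ is a direct factor of $\Q G$. So $\M$ has a direct factor $\M'$ which is a maximal order containing $\Z(G/N)$. Use the same set $\Pi$ for both groups. In each case the class group is the image of $\partial$, and each map $K_{2n}(\M_\ell)\to K_{2n}(\M'_\ell)$ is surjective.
\end{proof}

\section{Computing some higher class groups}

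\subsection*{Elementary abelian $p$-groups}

In this part $p$ is odd, and we keep Notation \ref{functions}. We set $F=\Q_p(\zeta)$ and $\OO=\Z_p[\zeta]$. Each $\chi\in\widehat V$ gives ring homomorphisms $\Z_pV\to\OO$ and $\Q_pV\to F$, and we write $\chi_*$ for the induced maps. We identify
\[K_{2n}(F;\Z_p)/p\cong H^2\big(F,\mu_p^{\otimes(n+1)}\big)\cong\mu_p^{\otimes n}\]
with $\F_p$ by means of $\zeta$. Then an element $y$ of $\Gamma_n(V)$, or of $K_{2n}(\Z_pV)$, defines a function
\[f_y:\widehat V\to\F_p,\qquad f_y(\chi)=\chi_*(y)\bmod p.\]

Mod $p$ homotopy groups carry the usual products. For $p=3$ these need not be associative, and we bracket iterated products from the left.

\begin{lem}\label{gamma}
The map $y\mapsto f_y$ induces an isomorphism $\Gamma_n(V)/p\cong H_n$. If $p\nmid n$, then $p\,\Gamma_n(V)=0$.
\end{lem}

\begin{proof}
The automorphism $\zeta\mapsto\zeta^a$ of $F$ sends $\chi$ to $\chi^a$ and acts on $\mu_p^{\otimes n}$ by $a^n$. So $f_y\in H_n$. A function in $H_n$ is given by an arbitrary value at one character with kernel $S$, for each $S$ of index $p$, together with a Galois-invariant value at the trivial character. These values correspond to the factors of $\Gamma_n(V)/p$ in Theorem \ref{presentation}.2. For the factor $S=V$ we use that $[F:\Q_p]$ is prime to $p$. Finally, each factor of $\Gamma_n(V)$ is a quotient of $\Z_p/\big((1+p)^n-1\big)$, which has order $p$ if $p\nmid n$.
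\end{proof}

We first produce relations.

\begin{lem}\label{lower}
If $p\nmid n$, then every function in $H_n^{\leq n+p-1}$ is equal to $f_y$ for some $y\in K_{2n}(\Z_pV)$.
\end{lem}

\begin{proof}
For $g\in V$, choose $\beta_g\in K_2(\Z_pV;\Z/p)$ whose Bockstein is the class $\{g\}\in K_1(\Z_pV)$. Given $g_1,\dots,g_n\in V$ and a unit $u$ of $\Z_pV$, set
\[y=\delta(\beta_{g_1}\cdots\beta_{g_n})\cdot\{u\}\in K_{2n}(\Z_pV),\]
where $\delta$ is the integral Bockstein. The mod $p$ Bockstein is a derivation, so $y$ reduces to $\sum_i\beta_{g_1}\cdots\{g_i\}\cdots\beta_{g_n}\{u\}$.

In the mod $p$ descent spectral sequence of $F$, which is multiplicative, $\chi_*\beta_g$ is detected by $\chi(g)\in H^0(F,\mu_p)$. The elements $\chi_*\{g\}$ and $\chi_*\{u\}$ are detected by Kummer classes in $H^1(F,\mu_p)$, and the cup product of two Kummer classes is the Hilbert symbol. So the $n$ terms contribute equally, and up to a fixed sign
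\[f_y(\chi)=n\,x_{g_1}(\chi)\cdots x_{g_n}(\chi)\,s\big(\chi(u)\big),\]
where $s$ is defined by the Hilbert symbol $(\zeta,w)=\zeta^{s(w)}$. We have $s(1+p)\neq0$. Indeed the norm $(1+p)^{p-1}$ of $1+p$ is not $1$ modulo $p^2$, so $1+p$ is not a norm from $\Q_p(\mu_{p^2})$ to $F$.

For $h\in V$, take $u=1+p-(1+h+\dots+h^{p-1})$. This is a unit, since it has augmentation $1$ and $\Z_pV$ is local. Moreover $\chi(u)=1$ if $\chi(h)=1$, and $\chi(u)=1+p$ otherwise. So $f_y$ is a non-zero multiple of $x_h^{p-1}x_{g_1}\cdots x_{g_n}$.

By Lemma \ref{polar}, only the constant functions remain, and they lie in $H_n$ only when $p-1$ divides $n$. They come from the subring $\Z_p$, since $K_{2n}(\Z_p)\to K_{2n}(\Q_p)/p$ is surjective.
\end{proof}

To show that there are no other relations, we use the assembly map
\[\alpha:TC(\Z_p)\otimes BV_+\to TC(\Z_pV),\]
which is natural in $V$. We also use the Adams class $v_1\in\pi_{2p-2}(\Sp/p)$, where $\Sp$ is the sphere spectrum. Multiplication by $v_1$ is bijective on $\pi_*(Z/p)$ when $Z$ is $K(1)$-local. We will see that multiplication by $v_1$ moves every class into the image of $\alpha$, and that classes in this image give functions of small degree.

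Let $\T$ be the circle group. For a spectrum $Z$ with an action of $\T$, let $[p]^*Z$ denote its restriction along the $p$-th power map of $\T$. The next lemma is closely related to the description of $THH(\Z_p)$ by Devalapurkar and Raksit \cite{DR}. We give a direct proof.

\begin{lem}\label{v1}
Let $X=THH(\Z_p)$ and $A=([p]^*X)^{h\T}$. The image of $v_1$ in $\pi_{2p-2}(A/p)$ is zero.
\end{lem}

\begin{proof}
Set $X'=THH(\F_p)$ and $A'=([p]^*X')^{h\T}$. We use two known computations.
\begin{itemize}
\item By Section IV.4 of \cite{NS}, there is an equivariant ring map $H\Z_p\to X'$, with trivial action on the source. Moreover $\pi_*(X'^{h\T})=\Z_p[\sigma,t]/(\sigma t-p)$, where $t$ is the image of a generator of $H^2(B\T;\Z_p)$.
\item By B\"okstedt's theorem (see \cite{BM}), we have $\pi_*X'=\F_p[\sigma]$ with $\sigma$ of degree $2$. The even part of $\pi_*(X/p)$ is polynomial on a class of degree $2p$, which is sent to $\sigma^p$ by the composite $X/p\to X'/p\to X'$. In particular $X/p\to X'/p$ is injective on even homotopy groups.
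\end{itemize}
The ring map $X'^{h\T}\to A'$ sends $t$ to $pt'$, where $t'$ again comes from a generator of $H^2(B\T;\Z_p)$. So $p=p\,\sigma t'$ in $\pi_0A'$. Iterating, we see that $p$ has arbitrarily large filtration in the homotopy fixed point spectral sequence, so $p=0$ in $\pi_0A'$.

It follows that multiplication by $p$ on $[p]^*X'$ is equivariantly null. Hence $[p]^*X'/p$ is equivariantly equivalent to $[p]^*X'\oplus\Sigma[p]^*X'$. Each summand has homotopy in a single parity, so the spectral sequence converging to $\pi_*(A'/p)$ degenerates at $E_2$.

The spectral sequence for $\pi_*(A/p)$ has finite groups in each bidegree, so it converges completely. In even total degree, its $E_2$-term injects into that for $\pi_*(A'/p)$. Thus a non-zero class of even degree in $\pi_*(A/p)$ is detected by an element whose image is non-zero and is not hit by a differential. So $\pi_{2p-2}(A/p)\to\pi_{2p-2}(A'/p)$ is injective. Finally $v_1$ maps to zero in $\pi_{2p-2}(A'/p)$, since the unit of $A'$ factors through $H\Z_p$.
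\end{proof}

The description of the cofibre of $\alpha$ in the next proof is standard. For $V=C_p$ it is given by Hesselholt and Nikolaus \cite{HN}.

\begin{prop}\label{assembly}
For every $y\in\pi_*\big(TC(\Z_pV)/p\big)$, the product $v_1y$ lies in the image of $\alpha$.
\end{prop}

\begin{proof}
As a cyclotomic spectrum, $THH(\Z_pV)$ is $X\otimes\Sigma^\infty_+\mathcal LBV$, where $\mathcal LBV$ is the free loop space. The Frobenius of the second factor is induced by the map $\mathcal LBV\to(\mathcal LBV)^{hC_p}$ which traverses a loop $p$ times (Section IV.3 of \cite{NS}).

The components $B_h$ of $\mathcal LBV$ are indexed by the elements $h\in V$, and $B_1\simeq BV$ is the space of constant loops. The functor $TC/p$ commutes with colimits of connective cyclotomic spectra \cite{CMM}. So modulo $p$, the map $\alpha$ is obtained by applying $TC$ to the inclusion of $X\otimes(B_1)_+$. The cofibre of this inclusion is
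\[Y=\bigoplus_{h\neq1}X\otimes(B_h)_+.\]
Since $h^p=1$ for all $h\in V$, the Frobenius sends every component to $B_1$. Hence the Frobenius of $Y$ is null, and $TC(Y)$ is the fibre of the canonical map $Y^{h\T}\to Y^{t\T}$, up to $p$-completion. So the cofibre of $\alpha$ modulo $p$ is
\[\Sigma Y_{h\T}/p=\bigoplus_{h\neq1}\Sigma\big(X\otimes(B_h)_+\big)_{h\T}/p.\]

The spectrum $(X\otimes(B_h)_+)_{h\T}$ is the colimit of the pullback of the local system $X$ along $\pi_h:(B_h)_{h\T}\to B\T$. We claim that for $h\neq1$, the map $\pi_h$ factors through the map $B\T\to B\T$ of degree $p$. By choosing a retraction $V\to\langle h\rangle$, we may assume that $V=\langle h\rangle$. Then $(B_h)_{h\T}$ is the classifying space of
\[(\mathbb R\times V)/\langle(1,h^{-1})\rangle\cong\mathbb R/p\Z,\]
and $\pi_h$ is induced by $\mathbb R/p\Z\to\mathbb R/\Z$. This proves the claim.

It follows that each $(X\otimes(B_h)_+)_{h\T}$ is a module over the ring spectrum $A$, by cap product. By Lemma \ref{v1}, the class $v_1$ acts as zero on its mod $p$ homotopy groups. So $v_1y$ maps to zero in the cofibre of $\alpha$.
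\end{proof}

We set $\mathcal T=LTC(\OO)$, which is equivalent to $LK(F)$ by Theorem \ref{local}.1.

\begin{lem}\label{degree}
Let $m\geq0$ and $z\in\pi_{2m}\big(TC(\Z_p)/p\otimes BV_+\big)$. All $(m+2)$-fold differences of the function
\[\widehat V\to\pi_{2m}(\mathcal T/p),\qquad\chi\mapsto\chi_*\alpha(z),\]
are zero.
\end{lem}

\begin{proof}
Consider the ring spectrum $E=L\Sigma^\infty_+B\mu_p$. It is the fibre of $\psi^a-1$ on the $p$-completed $K$-homology of $B\mu_p$, where $a$ is a topological generator of $\Z_p^\times$. This $K$-homology is even, and free of rank $p$ over $\Z_p$ in each even degree. In degree $2i$, the Adams operation $\psi^a$ is $a^i$ times an operator of finite order. Hence $\pi_{2i}E=0$ for $i\neq0$.

A character $\chi$ gives a class $[\chi]\in E^0(BV)$, and $[\chi\chi']=[\chi][\chi']$. Since $\mathcal T$ is $K(1)$-local, the map
\[TC(\Z_p)\otimes(B\mu_p)_+\to TC(\Z_p\mu_p)\to\mathcal T\]
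extends over $TC(\Z_p)\otimes E$. So $z$ defines an additive map $\langle-,z\rangle:E^0(BV)\to\pi_{2m}(\mathcal T/p)$. By naturality of $\alpha$ we have $\chi_*\alpha(z)=\langle[\chi],z\rangle$. The $d$-fold differences of our function are therefore the elements $\langle c,z\rangle$ with
\[c=[\chi]\prod_{i=1}^d\big([\chi_i]-1\big).\]

Let $\mathrm{Fil}^s$ be the set of classes in $E^0(BV)$ which vanish on the $(s-1)$-skeleton of $BV$. This filtration is multiplicative, and $\mathrm{Fil}^s/\mathrm{Fil}^{s+1}$ is a subquotient of $H^s(BV;\pi_sE)$. So $\mathrm{Fil}^s=\mathrm{Fil}^{s+1}$ for even $s>0$. Since $[\chi_i]-1\in\mathrm{Fil}^1$, induction on $d$ gives $c\in\mathrm{Fil}^{2d-1}$.

For $d=m+2$, the class $c$ thus vanishes on the $(2m+2)$-skeleton. On the other hand $\pi_iTC(\Z_p)=0$ for $i<-1$, so $z$ comes from the $(2m+1)$-skeleton. Hence $\langle c,z\rangle=0$.
\end{proof}

\begin{thm}\label{upper}
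For every $n\geq1$ and every $y\in K_{2n}(\Z_pV)$, the function $f_y$ has degree at most $n+p-1$.
\end{thm}

\begin{proof}
Let $\bar y$ be the image of $y$ in $\pi_{2n}(TC(\Z_pV)/p)$. By Theorem \ref{local}.1, the group $K_{2n}(F;\Z_p)/p$ embeds in $\pi_{2n}(\mathcal T/p)$, and this identifies $f_y(\chi)$ with $\chi_*\bar y$.

By Proposition \ref{assembly} we have $v_1\bar y=\alpha(z)$, where $z$ has degree $2m$ with $m=n+p-1$. Now $\chi_*\alpha(z)=v_1\chi_*\bar y$, and $v_1$ acts bijectively on $\pi_*(\mathcal T/p)$. So Lemma \ref{degree} shows that $f_y$ has degree at most $n+p$. Every reduced monomial in $f_y$ has degree congruent to $n$ modulo $p-1$. As $p-1\geq2$, the degree $n+p$ cannot occur.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{presentation}.2, Lemma \ref{gamma} and Theorem \ref{upper}, there is a surjection
\[Cl_{2n-1}(\Z V)\longrightarrow H_n/H_n^{\leq n+p-1}\cong(C_p)^{M(k,n)}.\]
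If $p\nmid n$, it is bijective by Lemmas \ref{gamma} and \ref{lower}. If $G$ maps onto $V$, then $Cl_{2n-1}(\Z G)$ maps onto $Cl_{2n-1}(\Z V)$ by Proposition \ref{deflation}. Finally, the reduced monomials have all degrees from $0$ to $k(p-1)$. So $M(k,n)>0$ if and only if $n+2(p-1)\leq k(p-1)$.
\end{proof}

\begin{rem}
For $n=1$ we have $M(k,1)=\frac{p^k-1}{p-1}-\binom{p+k-1}{p}$, and we recover Theorem 2.4 of \cite{ADOS}. For $k=3$ and $1\leq n\leq p-1$ we obtain
\[Cl_{2n-1}\big(\Z(C_p)^3\big)\cong(C_p)^{\binom{p+1-n}{2}}.\]
For example $Cl_3\big(\Z(C_3)^3\big)\cong C_3$.
\end{rem}

\subsection*{Arbitrary finite groups in large degree}

From now on $p$ is any prime. The exponent of $\Gamma_n(G)$ grows at most linearly with $n$. We will deduce that its elements are supported on complexes of dimension $O(\log n)$, which is small enough for them to lift from $\Q_p$ to $\Z_p$.

For a finite $p$-group $P$, let $P^{*m}$ be the join of $m$ copies of $P$. It is a finite free $P$-complex of dimension $m-1$. The next lemma is a nilpotence argument in the style of \cite{MNN}.

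\begin{lem}\label{skeleton}
For every finite $p$-group $P$ there is an integer $c\geq1$ with the following property. Let $Z$ be a $K(1)$-local spectrum with an action of $P$, and let $N\geq1$. Then every element of $\pi_iL(Z_{hP})$ which is killed by $p^N$ comes from $\pi_i\big(Z\otimes P^{*cN}_+\big)_{hP}$.
\end{lem}

\begin{proof}
Let $a:S^0\to\widetilde P$ be the cofibre of $P_+\to S^0$. The smash power $a^m:S^0\to\widetilde P^{\otimes m}$ is the cofibre of $P^{*m}_+\to S^0$. Set $J=L\Sp$, with trivial action. Its Tate spectrum is
\[J^{tP}=\operatorname{colim}_m\big(J\otimes\widetilde P^{\otimes m}\big)^{hP},\]
and the unit is represented at stage $m$ by $a^m$.

By the theorem of Hovey and Sadofsky \cite{HS}, the spectrum $J^{tP}$ is $K(1)$-acyclic. It is also $E(1)$-local, so $p$ is invertible on it. Hence there are an integer $c\geq1$ and an element $b\in\pi_0(J\otimes\widetilde P^{\otimes c})^{hP}$ such that $a^c=pb$.

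Since $Z$ is a $J$-module, $b$ gives an equivariant map $Z\to Z\otimes\widetilde P^{\otimes c}$. Iterating, we find that $a^{cN}:Z\to Z\otimes\widetilde P^{\otimes cN}$ is $p^N$ times an equivariant map. So the induced map
\[L(Z_{hP})\to L\big((Z\otimes\widetilde P^{\otimes cN})_{hP}\big)\]
kills all elements of order dividing $p^N$. Its fibre is the localization of $(Z\otimes P^{*cN}_+)_{hP}$. This spectrum is already $K(1)$-local, being a finite colimit of copies of $Z$.
\end{proof}

\begin{thm}\label{surjective}
Let $G$ be a finite group and $p$ a prime. Then $\R_n(G)=\Gamma_n(G)$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
In the rational representation ring of $G$, some integer prime to $p$ is a sum of classes induced from $p$-hyperelementary subgroups (see Chapter 11 of \cite{Ol}). By Frobenius reciprocity, $\Gamma_n(G)$ is generated by the images of the groups $\Gamma_n(H)$, for these subgroups $H$. Induction maps $\R_n(H)$ into $\R_n(G)$. So we may assume that $G=C\rtimes P$, where $C$ is cyclic of order prime to $p$ and $P$ is a $p$-group.

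Let $Z_0$ be the $p$-completion of $K(\Z_pC)$, and let $Z=LK(\Q_pC)$. Both carry an action of $P$. The ring $\Z_pC$ is a product of rings of integers of $p$-adic fields. So by Theorem \ref{local}.1, the cofibre $W$ of $Z_0\to Z$ has $\pi_iW=0$ for $i\geq3$. By Assertions 3 and 4 of the same theorem, for large $n$ we have
\[\Gamma_n(G)\cong\pi_{2n}LK(\Q_pG)\cong\pi_{2n}L(Z_{hP}).\]
By naturality of assembly, the map $\pi_{2n}(Z_0)_{hP}\to\Gamma_n(G)$ obtained in this way factors through $K_{2n}(\Z_pG;\Z_p)$.

Let $c$ be as in Lemma \ref{skeleton}. By Lemma \ref{exponent}.1, the group $\Gamma_n(G)$ is killed by $p^N$ for some $N\geq1$ with $N=O(\log n)$. So we may assume that $2n\geq cN+2$.

Every $\gamma\in\Gamma_n(G)$ comes from $\pi_{2n}(Z\otimes P^{*cN}_+)_{hP}$, by Lemma \ref{skeleton}. Since $P^{*cN}$ is free of dimension $cN-1$, we have $\pi_i(W\otimes P^{*cN}_+)_{hP}=0$ for $i\geq cN+2$. Hence $\gamma$ comes from $\pi_{2n}(Z_0\otimes P^{*cN}_+)_{hP}$, and therefore from $\pi_{2n}(Z_0)_{hP}$.

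The group $\pi_{2n}Z_0$ is finite by Theorem \ref{local}, so $\pi_{2n}(Z_0)_{hP}$ is a torsion group. Thus $\gamma$ is the image of a torsion element of $K_{2n}(\Z_pG;\Z_p)$. By Lemma \ref{exponent}.3, it lies in $\R_n(G)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{presentation}.1, only the finitely many primes $p$ dividing $|G|$ contribute to $Cl_{2n-1}(\Z G)$. For each of them, the $p$-part is a quotient of $\Gamma_n(G)/\R_n(G)$, which is zero for large $n$ by Theorem \ref{surjective}.
\end{proof}

\end{document}
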